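\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[subsection]{}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Limits of Weierstrass points of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{claim} (\emph{Our main result})
Let $\nu_1<\nu_2<\cdots$ be the positive nongaps at a point of a smooth curve of genus $g$. The \emph{type} of the point is the partition with parts $g+i-\nu_i$, whose size is the Weierstrass weight. Types are ordered by inclusion, and are defined likewise for any linear system; see Subsection~\ref{types}.

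Let $Q$ be a nonsingular point of any nodal curve $C$, and let $X$, of genus $g_X$, be the normalization of the component containing $Q$. We prove the following in Theorem~\ref{main}.

\medskip

{\em Let $\mu$ be a partition of $w$. Assume that $g_X\geq 6w$, or that $\mu$ is a single row or a single column. Then $Q$ is a limit of Weierstrass points of type at least $\mu$ if and only if some limit canonical system on $X$ has type at least $\mu$ at $Q$.}

\medskip

Neither the components nor the nodes of $C$ need be general, and the dual graph is arbitrary. The condition on the genus cannot be removed: for \emph{every} $\mu$ other than a row or a column, the conclusion fails on a curve with $g_X=w-1$; see Proposition~\ref{sharp}. So the bound is optimal up to the constant $6$. We do not determine the best constant.
\end{claim}

\begin{claim} (\emph{Motivation})
The special Weierstrass points of types $g-1$ and $g+1$ correspond to the partitions $(2)$ and $(1,1)$. Cumino, Esteves and Gatto \cite{CEG}, Thm.~3.4, found their limits on a uninodal union of two general curves, when the node is a general point of one of them. The case of type $g-1$ goes back to Diaz \cite{Diaz85}.

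Today two theories reach further. Limits of points whose type contains a given row are governed by the admissible coverings of Harris and Mumford \cite{HM}. For a column, they are governed by the twisted differentials of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}; see also \cite{Chen} and \cite{GT}. These theories follow a single function or a single differential. Every other type requires several functions, or several differentials, to be smoothed together.

For those types the available tool is the smoothing theorem of Eisenbud and Harris \cite{EH86}, \cite{EH87}, on curves of compact type. It assumes that the limits move in a family of the expected dimension, and this is the difficult thing to check. Even on smooth curves, the results of \cite{EH87} and of Pflueger \cite{Pfl} produce \emph{one} component of the predicted dimension in the locus with given gaps, whereas a statement about all curves calls for control of all components.

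Limit canonical systems themselves are much better understood; see \cite{EH87}, \cite{Est}, \cite{EM} and \cite{AEG}. They yield the limit of the Weierstrass divisor. But a multiple point of that divisor might come only from collisions of points of lower weight. Our theorem says that, in its range, the ramification of a limit canonical system at $Q$ is always carried by a single Weierstrass point, along a possibly different smoothing.
\end{claim}

\begin{claim} (\emph{Application})
Let $C$ be obtained from any two smooth nonrational curves $X$ and $Y$ by identifying any $A\in X$ with any $B\in Y$. Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $w$, and put $d_i:=g_X+g_Y+i-\mu_i$. Assume that $g_X,g_Y\geq 6w$, or that $\mu$ is a row or a column. Theorem~\ref{uninodal} says that $Q\in X-A$ is a limit of Weierstrass points of type at least $\mu$ if and only if
$$
h^0(X,\OO_X(d_iQ-\nu_aA))\geq i-a+1\quad\text{for }1\leq a\leq i\leq r,
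$$
where the $\nu_a$ are the nongaps at $B$. It also decides, in terms of Littlewood--Richardson coefficients, when the node is such a limit. This contains the theorem of \cite{CEG}; see Remark~\ref{recover}. For rows and columns the answer could also be extracted from \cite{HM} and \cite{BCGGM}, so its interest lies in the remaining types.
\end{claim}

\begin{claim} (\emph{Method})
The main step is Theorem~\ref{dimension}. For \emph{every} linear condition on the polar parts of differentials, it shows that all ramification loci of small weight have the expected codimension. To prove it we split off, one at a time, elliptic curves with two marked points differing by torsion. Eisenbud and Harris \cite{EH87} attached such curves to construct good components. We run their construction backwards to exclude bad ones, and Harer's stability theorem guarantees that the required degenerations exist. We also borrow the tangent space computation of Diaz \cite{Diaz84} and, from \cite{CEG}, the idea of blowing up a parameter space to obtain a pencil of limit systems.
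\end{claim}

\begin{claim} (\emph{Layout})
Section 2 fixes the terminology. Section 3 contains the dimension estimate, and Section 4 the main theorem. Section 5 treats reducible uninodal curves. Section 6 shows that the bounds on the genera are needed.
\end{claim}

\section{Preliminaries}

\begin{claim}\label{types} (\emph{Ramification types})
We work over $\CC$. Curves are projective, connected and at worst nodal. We write $M_{g,n}\subset\ol M_{g,n}$ for the moduli stacks, and take cohomology with rational coefficients. Subvarieties are closed and irreducible. The codimension of a closed set is the least codimension of its components, and is infinite if the set is empty.

Let $Q$ be a point of a smooth curve $X$, and $H$ a $g$-dimensional space of meromorphic differentials on $X$, regular at $Q$. The \emph{gaps} of $H$ are the $g$ integers $1+\ord_Q\eta$, for nonzero $\eta\in H$. The other positive integers $\nu_1<\nu_2<\cdots$ are its \emph{nongaps}. The \emph{type} of $H$ at $Q$ is the partition $\lambda$ with $\lambda_i=g+i-\nu_i$. The \emph{weight} $|\lambda|$ counts the pairs $\nu<\gamma$ with $\nu$ a nongap and $\gamma$ a gap.

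Throughout, $\mu=(\mu_1,\dots,\mu_r)$ is a partition of $w\geq1$ with $r$ nonzero parts, or rows, and
$$
d_i:=g+i-\mu_i.
$$
We say $H$ has \emph{type at least $\mu$} if $\lambda\supseteq\mu$, that is, if $\nu_i\leq d_i$ for $i=1,\dots,r$. We call $\mu$ \emph{thin} if it is a row $(w)$ or a column $(1,\dots,1)$.

Let $J_a:=H^0(\omega_X|_{aQ})$ be the space of jets at $Q$. For large $a$ the space $H$ embeds in $J_a$, and having type at least $\mu$ is a Schubert condition of codimension $w$. Hence, in a family over a base of pure dimension, each component of the locus it defines has codimension at most $w$. For the canonical system we denote this locus by $W_\mu\subseteq M_{g,1}$, and speak of the type of the point $Q$.

For $p,q\geq1$, we say $H$ has \emph{defect $(p,q)$} if the map $H\to J_{g-p+q}$ has kernel of dimension at least $p$ or, equivalently, cokernel of dimension at least $q$. Thus type at least $(w)$ means defect $(w,1)$, and type at least $(1,\dots,1)$ means defect $(1,w)$.
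\end{claim}

\begin{claim}\label{chains} (\emph{Chains})
Consider a finite increasing chain of spaces like $H$. Its \emph{length} is the number of pairs $u<v$ such that, for some member of the chain, $u$ is a nongap and $v$ is a gap. This is the codimension of the Schubert cell containing the chain in a flag variety of $J_a$, for large $a$. So the length does not drop in a limit.

Suppose $H^-\subset H^+$ are consecutive members, with $\dim H^+/H^-=2$. Let $u<v$ be the two gaps of $H^+$ that are not gaps of $H^-$. If a space $H$ is inserted strictly between them, the only pair that can be newly counted is $u<v$. It is not counted for a general $H$, because then $u$ is a gap of $H$. So the insertion raises the length by at most $1$, and by $0$ if $H$ is general.
\end{claim}

\begin{claim}\label{polar} (\emph{Polar conditions})
Let $A_1,\dots,A_n$ be distinct points of $X-Q$, with local coordinates $x_1,\dots,x_n$. Fix $N\geq2$. Let $\Pi$ be the space of $n$-tuples of polar parts of differentials in the variables $x_i$, with poles of order at most $N$ and residues adding up to zero. For a subspace $V\subseteq\Pi$, let $H_V$ be the space of differentials on $X$ that are regular off the $A_i$ and have polar parts in $V$. Its dimension is $g:=g_X+\dim V$.

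A function $f$ regular at the $A_i$ is \emph{orthogonal} to $V$ if $\sum_i\Res_{A_i}(fv_i)=0$ for each $(v_i)\in V$. By Serre duality, the cokernel of $H_V\to J_a$ is dual to
\begin{equation}\label{Ra}
R_a:=\{f\in H^0(X,\OO_X(aQ))\,|\,f\text{ is orthogonal to }V\}/\CC.
\end{equation}
So $H_V$ has type at least $\mu$ if and only if $\dim R_{d_i}\geq i$ for $i=1,\dots,r$.

The space $H_V$ depends on $x_i$ only modulo $x_i^{N+1}$. Let $F_k$ be the moduli stack of smooth curves $X$ of genus $k$ with points $Q,A_1,\dots,A_n$ and such truncated coordinates. It is smooth, with cotangent space
$$
H^0\big(X,\omega_X^{\otimes2}(Q+(N+1)\textstyle\sum A_i)\big).
$$
It is a principal bundle over $M_{k,n+1}$ under the connected group $G$ of truncated coordinate changes.
\end{claim}

\begin{claim}\label{limits} (\emph{Smoothings and limit canonical systems})
A \emph{smoothing} of a curve $C$ of genus $g$ is a proper, flat family $\mathcal C\to\Delta$ over a disc with coordinate $t$, with fiber $C$ at $0$ and smooth fibers elsewhere. A point $Q\in C$ is a \emph{limit of Weierstrass points of type at least $\mu$} if some smoothing has a section through $Q$ with type at least $\mu$ for $t\neq0$. For a stable pointed curve this means that $(C,Q)$ lies in the closure $\ol W_\mu\subseteq\ol M_{g,1}$.

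Let $X$ be the normalization of a component of $C$, and $A_1,\dots,A_n$ its points over nodes. A \emph{family of differentials} is a section of the relative dualizing sheaf divided by a power of $t$. The families with no pole along $X$ restrict to a $g$-dimensional space of meromorphic differentials on $X$, regular off the $A_i$; see \cite{Est}. This is the \emph{limit canonical system} on $X$. It contains the restrictions of all sections of $\omega_C$, hence contains $H^0(\omega_X)$. So it is of the form $H_V$, with $\dim V=g-g_X$. At a nonsingular point $Q$ of $C$ on $X$, its space of jets of high order is the limit of those of the canonical systems of the fibers.

If $C$ is the union of two smooth curves $X$ and $Y$ meeting only at $A\in X$, the limit canonical systems on $X$ lie in $H^0(\omega_X(2g_YA))$, which embeds in $J_{2g-1}$. They form a closed set. Indeed, by curve selection, they form the fiber over $(C,Q)$ of the closure of the graph of the rational map from $\ol M_{g,1}$ to the Grassmann bundle of $J_{2g-1}$ given by the canonical system.
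\end{claim}

\section{Ramification loci of small codimension}

In this section $n$, $N$ and $V\subseteq\Pi$ are fixed and arbitrary.

\begin{lemma}\label{tangent}
The locus in $F_k$ where $H_V$ has defect $(p,q)$ has codimension at least $p+q-1$.
\end{lemma}

\begin{proof}
Put $a:=\dim H_V-p+q$. Work at a general point of a component $D$ of the locus, so that the kernel $K$ of $H_V\to J_a$ has locally constant dimension along $D$. Choose $S\in X$ different from $Q$ and the $A_i$. Each tangent vector to $F_k$ is obtained by regluing a disc about $S$ to first order, by means of a local meromorphic vector field $\xi$.

If the vector is tangent to $D$, each $\eta\in K$ deforms to an element $\eta+\epsilon\dot\eta$ of the kernel. Here $\dot\eta$ has polar parts in $V$ at the $A_i$, vanishes to order at least $a$ at $Q$, has the polar part of $\pm d\langle\xi,\eta\rangle$ at $S$, and is regular elsewhere. Let $f\in R_a$, as in \eqref{Ra}. The residue theorem for $f\dot\eta$, and integration by parts, give
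$$
\Res_S\big(\langle\xi,\eta\rangle\,df\big)=0.
$$
So the quadratic differentials $\eta\,df$ are conormal to $D$. At $Q$ the $\eta$ have at least $p$ distinct orders, and the $df$ at least $q$. Hence their products have at least $p+q-1$ distinct orders.
\end{proof}

The next lemma serves only to produce degenerations. Its proof uses the product of the top two Chern classes of the Hodge bundle, as Faber does in \cite{Faber}.

\begin{lemma}\label{nonzero}
Let $0\leq e\leq k-3$ and $j\geq0$. Each nonzero effective cycle of codimension $e$ on $M_{k,j}$ has nonzero class in $H^{2e}(M_{k,j})$.
\end{lemma}

\begin{proof}
Suppose first that $j=0$. Let $c_i$ be the Chern classes of the Hodge bundle $\EE$. The product $c_kc_{k-1}$ vanishes on the normalization of each boundary divisor of $\ol M_k$; see \cite{Faber}. The kernel of $H^*(\ol M_k)\to H^*(M_k)$ is spanned by the Gysin images from these normalizations, by \cite{Del}, Cor.~8.2.8. So it suffices to show, for each subvariety $Z\subseteq M_k$ of codimension $e$, that
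\begin{equation}\label{positive}
\int_{\ol Z}c_k\,c_{k-1}\,c_1^{k-2-e}>0.
\end{equation}
This number is the integral over $Z$ of the same product of Chern forms of the Hodge metric; see \cite{Mum}, Thms.~1.4 and 3.1, or \cite{Kol}, \S5.

These forms are pulled back from Siegel space, whose cotangent space is $\mathrm{Sym}^2\EE$. At a point they agree with the invariant Chern forms of the dual tautological bundle on the compact dual, the Lagrangian Grassmannian. There $c_kc_{k-1}$ is the class of the set of Lagrangians containing a given isotropic plane $\Lambda$. The conormal space to this set is $\Lambda\cdot\EE\subseteq\mathrm{Sym}^2\EE$, of dimension $2k-1$. The invariant form is the average of the currents of integration over the unitary translates of the set. Thus the form $c_kc_{k-1}$ is a positive average, over all planes $\Lambda\subset\EE$, of the semipositive forms defined by the lines $\bigwedge^{2k-1}(\Lambda\cdot\EE)$.

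The form $c_1$ is semipositive, and is positive off the hyperelliptic locus, which has codimension $k-2>e$. Let $X$ be a general point of $Z$, and $I\subseteq H^0(\omega_X^{\otimes2})$ the conormal space, of dimension $e$. To get \eqref{positive} we need only find a $\Lambda$ such that $\Lambda\cdot\EE$ injects into $H^0(\omega_X^{\otimes2})/I$.

Multiplication $\PP^{k-1}\times\PP^{k-1}\to\PP H^0(\omega_X^{\otimes2})$ is a finite map, so the preimage of $\PP I$ has dimension less than $e$. Hence $\eta_1H^0(\omega_X)\cap I=0$ for a general differential $\eta_1$. Let $\Gamma$ be the divisor of $\eta_1$. By the general position theorem (\cite{ACGH}, p.~109), a nonzero element of $H^0(\omega_X)/\CC\eta_1$ vanishes at no more than $k-2$ of the $2k-2$ points of $\Gamma$. So multiplication defines a morphism
$$
\PP^{k-2}\times\PP^{k-2}\longrightarrow\PP H^0(\omega_X^{\otimes2}|_\Gamma),
$$
which is again finite. Since $e<k-2$, for a general $\eta_2$ the product $\eta_2\tau|_\Gamma$ lies in $I|_\Gamma$ only if $\tau\in\CC\eta_1$. Consequently $\eta_1\sigma+\eta_2\tau\in I$ forces $(\sigma,\tau)$ to be a multiple of $(-\eta_2,\eta_1)$. The plane $\Lambda:=\langle\eta_1,\eta_2\rangle$ is as required.

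We now use induction on $j$. The stack $M_{k,j}$ is the complement of $j-1$ disjoint sections in the universal curve $\pi\colon U\to M_{k,j-1}$. Let $\psi$ be the class of $\omega_\pi$ twisted by these sections; it vanishes on each of them. Suppose a nonzero effective cycle $Z$ has class zero on $M_{k,j}$. Then the class of its closure $Z'$ in $U$ comes from the sections, and so $\pi_*(\psi\cdot[Z'])=0$.

However, $\psi$ is big on each subvariety of $\ol M_{k,j}$ not contained in the boundary, by \cite{Keel}, Thm.~0.4. So, on the closure of each component of $Z$, a multiple of $\psi$ is a general very ample divisor plus an effective one. The former meets $U$ and is generically finite over its image under $\pi$. Thus a multiple of $\pi_*(\psi\cdot[Z'])$ is the class of a nonzero effective cycle of codimension $e$ on $M_{k,j-1}$. This contradicts the induction hypothesis.
\end{proof}

\begin{claim}\label{essential} (\emph{Essential subvarieties})
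Let $L$ be the closure of the $G$-orbit of $V$ in the Grassmannian of $\Pi$. Let $T_k$ parameterize the tuples $(X,Q,A_1,\dots,A_n,P,V')$, where $X$ is smooth of genus $k$, the point $P$ is a further marked point, and $V'$ is a space of polar parts at the $A_i$ that belongs to $L$ in some, hence any, coordinates. Then $T_k\to M_{k,n+2}$ is a proper fiber bundle with irreducible fiber $L$.

For $b\geq1$, let $H_b$ be the space of differentials with polar parts in $V'$ at the $A_i$, a pole of order at most $b$ at $P$, and no other poles. Their residue at $P$ is zero. So $H_1=H_{V'}$ and $\dim H_{b+1}=\dim H_b+1$. Types, defects and lengths are always taken at $Q$.

Let $\vec M_k\to M_{k,n+2}$ be the bundle of nonzero tangent vectors at $P$. It is a classifying space for the mapping class group in genus $k$ with one boundary circle and $n+1$ punctures. We use Harer's stability theorem \cite{Harer} with the range of Boldsen and Randal-Williams; see \cite{Wahl}, Thms.~1.1 and 1.2, and the discussion of punctures following them. It implies that, for $k\geq3e+1$, the maps
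\begin{equation}\label{harer}
H^{2e}(M_{k,n+1})\longrightarrow H^{2e}(\vec M_k)\longrightarrow H^{2e}(\vec M_{k-1})
\end{equation}
are injective. The first is induced by forgetting $P$, the second by attaching a handle along the boundary circle.

Fix $e\geq0$. Call a subvariety $D\subseteq T_k$ \emph{essential} if its image in $M_{k,n+2}$ contains a subvariety of codimension $e$ whose class pulls back to a nonzero class on $\vec M_k$.
\end{claim}

\begin{lemma}\label{step}
Let $k\geq\max(3e+1,3)$ and $m\geq2$, and let $D\subseteq T_k$ be essential. Then there is an essential $D'\subseteq T_{k-1}$, with $\codim D'\leq\codim D$, such that the following statements hold for a general $y\in D'$:
\begin{enumerate}[(i)]
\item There are a space $H$ strictly between $H_m(y)$ and $H_{m+2}(y)$, and a sequence of points of $D$ along which, as spaces of jets at $Q$,
$$
H_m\to H\quad\text{and}\quad H_b\to H_{b+1}(y)\text{ for each $b$ not divisible by $m$.}
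$$
\item If $\codim D'=\codim D$, then every space strictly between $H_m(y)$ and $H_{m+2}(y)$ occurs as $H$ in {\rm(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^+\subset\ol M_{k,n+2}$ be the open substack obtained by adding to $M_{k,n+2}$ the curves $Y\cup_RE$ with two smooth components, where $E$ has genus $1$ and carries only the marked point $P$. The bundle $T_k$ extends to a bundle $T^+\to M^+$. Fix $(E,R,P)$ such that $P-R$ has order exactly $m$. Attaching $E$ at the last marked point gives maps
$$
\iota\colon M_{k-1,n+2}\to M^+\quad\text{and}\quad\iota\colon T_{k-1}\to T^+,
$$
which are locally regular embeddings of codimension $3$.

Let $Z$ be a subvariety showing that $D$ is essential, and take closures $\ol Z\subseteq M^+$ and $\ol D\subseteq T^+$. A tangent vector at $R\in Y$ determines a direction in which to open the node. So $\vec M_{k-1}\to M^+$ is homotopic to the composition of the handle attachment $\vec M_{k-1}\to\vec M_k$ with the projection to $M_{k,n+2}$. By \eqref{harer}, the class $\iota^*[\ol Z]$ is nonzero on $\vec M_{k-1}$.

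This class is represented by a cycle of codimension $e$ supported on $\iota^{-1}(\ol Z)$, and some component of that cycle has nonzero class on $\vec M_{k-1}$. As $T^+\to M^+$ is proper, that component lies in the image of a component $D'$ of $\iota^{-1}(\ol D)$. Then $D'$ is essential, and $\dim D'\geq\dim D-3$, that is, $\codim D'\leq\codim D$.

Let $\mathcal E$ be the divisor swept out by the elliptic components in the universal curve over $M^+$, and $\omega$ the relative dualizing sheaf. On $Y\cup_RE$ the sheaf $\omega(bP+b\mathcal E)$ restricts to
$$
\omega_Y((b+1)R)\quad\text{and}\quad\OO_E(bP-(b-1)R).
$$
Its first cohomology vanishes on every fiber. So, allowing polar parts in $V'$ at the $A_i$, we get a vector bundle $\mathcal H_b$ on $T^+$ extending $H_b$. If $bP\not\sim bR$, then $\OO_E(bP-bR)$ has no cohomology, and restriction to $Y$ identifies the fiber of $\mathcal H_b$ at $\iota(y)$ with $H_{b+1}(y)$. This applies whenever $m$ does not divide $b$, in particular to $b=m\pm1$. Taking a sequence in $D$ converging to $\iota(y)$, and a subsequence along which $H_m$ converges, we get (i).

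For (ii), consider the map from $\mathcal H_{m+1}$ to a line bundle given by evaluation at $P$. Over $T_k$ it is surjective, with kernel $H_m$. It vanishes exactly along the locus $\Sigma$ of reducible curves with $mP\sim mR$. Inside $\Sigma$, the image of $\iota$ is locally given by one equation, which fixes the modulus of $E$. So, if $\dim D'=\dim D-3$ and $y$ is general, then $\ol D\cap\Sigma$ has dimension at most $\dim D-2$ at $\iota(y)$.

Blow up $\ol D$ along the ideal of the evaluation map. The result is the closure of the graph of $H_m$ in the bundle of hyperplanes of $\mathcal H_{m+1}$. Its exceptional divisor has pure dimension $\dim D-1$. Hence its fiber over $\iota(y)$, which is nonempty and complete, has positive dimension. Each point of the fiber is a limit of $H_m$ along $D$, so it is a hyperplane of $H_{m+2}(y)$ containing the limit $H_m(y)$ of $H_{m-1}$. These hyperplanes form a projective line. Thus all of them occur.
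\end{proof}

\begin{theorem}\label{dimension}
Let $c\geq0$ and $k\geq6c$. Then the locus in $F_k$ where $H_V$ has weight greater than $c$ at $Q$ has codimension greater than $c$. In particular, if $g\geq6w$, each component of $W_\mu\subseteq M_{g,1}$ has codimension $w$, and its general point has type exactly $\mu$.
\end{theorem}

\begin{proof}
The second statement follows from the first for $n=0$, taking $c=w-1$ and $c=w$. For $c=0$ the first follows from Lemma~\ref{tangent}.

Let $c\geq1$, and suppose the locus has codimension at most $c$. The quotient of $F_k$ by the stabilizer of $V$ is open in the bundle with fiber $L$ over $M_{k,n+1}$. Pass to this quotient, take the closure of a component of the locus of least codimension, and add the point $P$. We get a subvariety of $T_k$ of codimension at most $c$ on which $H_1$ has weight greater than $c$. Its image in $M_{k,n+2}$ is the preimage of a subvariety of $M_{k,n+1}$, of some codimension $e\leq c$. For this $e$ it is essential, by Lemma~\ref{nonzero} and \eqref{harer}.

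Apply Lemma~\ref{step} with $m=c+1$, and repeat this $c$ times in all. We get an essential subvariety of $T_{k-c}$, of codimension at most $c$, on which $H_{c+1}$ has weight greater than $c$.

Define a \emph{state} in genus $j$ to be an essential $D\subseteq T_j$ together with integers $(s,m,l,p,q)$, where $s\leq c<m<l$ and $p,q\geq1$, such that:
\begin{enumerate}[(a)]
\item $\codim D\leq s$, and the chain $H_{c+1}\subset\cdots\subset H_l$ has length greater than $s$ on $D$;
\item $H_m$ has defect $(p,q)$ on $D$;
\item $l+s<2m+q$.
\end{enumerate}
We have just found a state in genus $k-c$, with integers $(c,c+1,c+2,1,1)$.

Apply Lemma~\ref{tangent} to $H_m$, for each $V'\in L$, counting $P$ among the $A_i$. It gives $p+q-1\leq s$ for every state. So $q\leq s$, and (c) yields $l<2m$. Also,
$$
\Phi:=2s-p-q\geq s-1\geq0.
$$

We claim that a state in genus $j\geq3c+1$ gives rise to a state in genus $j-1$ with smaller $\Phi$. This will finish the proof: the initial value of $\Phi$ is $2c-2$, and the claim can be applied $2c$ times because $k-c\geq5c$.

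To prove the claim, apply Lemma~\ref{step} to $D$ and $m$, obtaining $D'$, $y$ and $H$. Since $l<2m$, the only multiple of $m$ among $c+1,\dots,l$ is $m$. By semicontinuity, $H$ has defect $(p,q)$, and the chain
\begin{equation}\label{newchain}
H_{c+1}(y)\subset\cdots\subset H_{l+1}(y)
\end{equation}
has length greater than $s$ once $H_{m+1}(y)$ is replaced by $H$. Put $a:=\dim H-p+q$, and let $K^-\subseteq K^+$ be the kernels of the maps from $H_m(y)$ and $H_{m+2}(y)$ to $J_a$. Then $\dim(H\cap K^+)\geq p$.

Suppose first that $\codim D'=\codim D$. Then $H$ may be any space strictly between $H_m(y)$ and $H_{m+2}(y)$. Taking it general, we see from Subsection~\ref{chains} that \eqref{newchain} itself has length greater than $s$. Taking two different choices of $H$, we get $\dim K^-+\dim K^+\geq2p$. So $D'$ is a state with integers
$$
\begin{array}{ll}
(s,\,m,\,l+1,\,p,\,q+1)&\text{if }\dim K^-\geq p,\\
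(s,\,m+2,\,l+2,\,p+1,\,q)&\text{otherwise, since then }\dim K^+\geq p+1.
\end{array}
$$

Suppose now that $\codim D'<\codim D$. Then $\codim D'\leq s-1$ and, by Subsection~\ref{chains}, the chain \eqref{newchain} has length greater than $s-1$. Also, $\dim K^-\geq p-1$ and $\dim K^+\geq p$. So $D'$ is a state with integers
$$
\begin{array}{ll}
(s-1,\,m,\,l+1,\,p-1,\,q)&\text{if }p\geq2,\\
(s-1,\,m+2,\,l+2,\,p,\,q-1)&\text{if }q\geq2,\\
(s-1,\,m',\,m'+1,\,1,\,1)&\text{if }p=q=1.
\end{array}
$$
In the last line, $H_{m'}(y)$ is the largest member of \eqref{newchain} with positive weight. It exists because the length is positive, and the larger members contribute nothing to the length.

In all five cases (c) is preserved and $\Phi$ drops. The claim follows.
\end{proof}

\section{Arbitrary nodal curves}

\begin{claim}\label{annuli} (\emph{Cutting along annuli})
Let $\pi\colon\mathcal C\to\Delta$ be a smoothing of $C$, and let $X$ and the $A_i$ be as in Subsection~\ref{limits}. Near a node, $\mathcal C$ has an equation $xy=t^j$. So there are coordinates $x_i$ at the $A_i$ that extend to the nearby fibers. After rescaling them and shrinking $\Delta$, we may write $\mathcal C$ as a union of open sets $\mathcal U$ and $\mathcal W$ with
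$$
\mathcal U\cap\mathcal W=\coprod_i\{1/2<|x_i|<1\}\times\Delta,
$$
where the special fiber of $\mathcal U$ is $X$ minus the discs $|x_i|\leq1/2$. The next lemma shows that, for any such decomposition, the polar parts of the limit canonical system depend on $\mathcal W$ alone.
\end{claim}

\begin{lemma}\label{glue}
Let $H_V$ be the limit canonical system on $X$. Let $\theta$ be a family of differentials defined only on $\mathcal W$, and holomorphic on $\mathcal U\cap\mathcal W$. Then the polar parts of $\theta|_{t=0}$ at the $A_i$ belong to $V$.
\end{lemma}

\begin{proof}
The restriction of $\theta$ to $\mathcal U\cap\mathcal W$ defines a section of $R^1\pi_*\omega_\pi\cong\OO_\Delta$. Up to a constant, its value is the sum of the integrals of $\theta$ around the annuli, which is zero for $t\neq0$ by Stokes' theorem. So, after shrinking $\Delta$, we have $\theta=\sigma-\tau$ on $\mathcal U\cap\mathcal W$, for holomorphic sections $\sigma$ and $\tau$ of $\omega_\pi$ on $\mathcal U$ and $\mathcal W$, respectively.

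Now $\sigma$ and $\theta+\tau$ patch to a family of differentials on $\mathcal C$ with no pole along $X$. Hence the polar parts of $(\theta+\tau)|_{t=0}$ lie in $V$. As for $\tau|_{t=0}$, it has at most simple poles at the $A_i$, with residues adding up to zero. A differential on $X$ with these polar parts, together with $\tau$ on the other components, is a section of $\omega_C$. So these polar parts lie in $V$ too.
\end{proof}

\begin{lemma}\label{regenerate}
Consider a family of curves over a reduced analytic space $S$ of pure dimension, with a section $Q$ through nonsingular points. Suppose the fibers are smooth off a nowhere dense analytic subset $S_0$. Suppose that, for each $s\in S_0$, all arcs through $s$ not contained in $S_0$ give the same limit canonical system $H(s)$ on the component containing $Q(s)$. Let $S_\mu\subseteq S_0$ be the locus where $H(s)$ has type at least $\mu$ at $Q(s)$. If $o\in S_\mu$ and
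$$
\dim_oS_\mu<\dim S-w,
$$
then $Q(o)$ is a limit of Weierstrass points of type at least $\mu$.
\end{lemma}

\begin{proof}
For large $a$, the canonical systems define a meromorphic map from $S$ to a Grassmann bundle of $J_a$. Let $\widetilde S$ be the closure of its graph. By curve selection, the only point of $\widetilde S$ over $s\in S_0$ is $H(s)$. The locus of type at least $\mu$ in $\widetilde S$ has dimension at least $\dim S-w$ at the point over $o$. So it contains an arc through that point which does not lie over $S_0$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be a curve of genus $g$, let $Q\in C$ be a nonsingular point, and let $X$ be the normalization of the component containing $Q$. Let $\mu$ be a partition of $w$. Suppose that $\mu$ is thin or that $g_X\geq6w$. Then $Q$ is a limit of Weierstrass points of type at least $\mu$ if and only if some limit canonical system on $X$ has type at least $\mu$ at $Q$. If $g\geq6w$, the Weierstrass points can be chosen of type exactly $\mu$.
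\end{theorem}

\begin{proof}
The ``only if'' part is semicontinuity. For the ``if'' part we may assume that $C$ is singular. Take a smoothing whose limit canonical system $H_V$ has type at least $\mu$ at $Q$, and decompose it as in Subsection~\ref{annuli}. We will keep $\mathcal W$ and let $X$ vary.

Let $K$ be a small chart of $F_{g_X}$ centered at $(X,Q,A_i,x_i)$, and denote its curves by $X_u$, for $u\in K$. Extend the $x_i$ holomorphically to coordinates on the $X_u$ representing the given truncated ones. Remove the discs $|x_i|\leq1/2$ from $X_u$, and glue the fiber $\mathcal W_t$ to what is left, along the annuli. We get a family of pointed curves over $S:=\Delta\times K$. Its fiber at the origin is $(C,Q)$, and its fibers are smooth off $S_0:=\{0\}\times K$.

Each element of $V$ consists of the limit polar parts of a family of differentials on $\mathcal C$. Restrict this family to $\mathcal W$, and pull it back to any arc in $S$ through $(0,u)$ not contained in $S_0$. By Lemma~\ref{glue}, the limit canonical system on $X_u$ along the arc has a space of polar parts containing $V$. Both spaces have dimension $g-g_X$. So that system is the space $H_V$ of $X_u$.

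The locus in $K$ where $H_V$ has type at least $\mu$ has codimension at least $w$. This follows from Lemma~\ref{tangent} if $\mu$ is thin, and from Theorem~\ref{dimension} otherwise. Thus Lemma~\ref{regenerate} applies.

Finally, if $g\geq6w$, the points of type exactly $\mu$ form a dense open subset of $W_\mu$, by Theorem~\ref{dimension}. Curve selection in a versal deformation of $(C,Q)$ gives the last statement.
\end{proof}

\begin{remark}
If $C$ is irreducible, its only limit canonical system is $H^0(C,\omega_C)$. So the criterion becomes $h^0(C,\OO_C(d_iQ))\geq i+1$ for $i=1,\dots,r$, whatever the number and position of the nodes.
\end{remark}

\section{Reducible uninodal curves}

In this section $X$ and $Y$ are smooth nonrational curves, $A\in X$ and $B\in Y$ are points of types $\alpha$ and $\beta$, and $C$ is obtained by identifying $A$ with $B$. Thus $g=g_X+g_Y$. We write $\nu_1<\nu_2<\cdots$ for the nongaps at $B$.

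\begin{claim}\label{plumbing} (\emph{Plumbing families})
We need an explicit form of the description of limit canonical systems by Schubert cells, which is due to Eisenbud and Harris \cite{EH87}. Below, $\gamma$ runs through the gaps at $B$, and $\nu$ through the nongaps. Let $x$ be a coordinate at $A$. For $v=(v_{\gamma,\nu})_{\nu<\gamma}\in\CC^{|\beta|}$, let $V(v)$ be the span of the $g_Y$ polar parts
$$
d\Big(x^{-\gamma}+\sum_{\nu<\gamma}v_{\gamma,\nu}\,x^{-\nu}\Big).
$$
Two facts will be used.
\begin{enumerate}[(a)]
\item If a nonconstant $f$ is orthogonal to $V(v)$, then the order of $f-f(0)$ is a nongap.
\item Power series $f_1,\dots,f_r$ of orders $\nu_1,\dots,\nu_r$ are orthogonal to $V(v)$ for some $v$, which is unique if $\beta$ has at most $r$ rows.
\end{enumerate}
The first is clear. For the second, fix $\gamma$. Orthogonality to $f_a$ is automatic if $\nu_a>\gamma$. The other conditions form a triangular linear system in the $v_{\gamma,\nu}$, with nonzero diagonal.

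Let $(Y_u,B_u)$ be the universal deformation of $(Y,B)$, with a coordinate $y$ at $B_u$. The holomorphic differentials on $Y_u$ have a basis of the form
$$
\eta_\gamma=d\Big(y^\gamma+\sum_\nu h_{\gamma,\nu}(u)\,y^\nu\Big).
$$
The map $h:=(h_{\gamma,\nu})_{\nu<\gamma}$ to $\CC^{|\beta|}$ vanishes exactly on $W_\beta$. Glue $X$ to $Y_u$ by $xy=t$. On the annulus $1/2<|x|<1$ we have
\begin{equation}\label{expansion}
t^{-\gamma}\eta_\gamma=d\Big(x^{-\gamma}+\sum_{\nu<\gamma}h_{\gamma,\nu}(u)\,t^{\nu-\gamma}x^{-\nu}\Big)+O(t).
\end{equation}
Taking $u=0$ and using Lemma~\ref{glue}, we see that $H_{V(0)}$ is a limit canonical system, for every choice of the coordinate $x$.

Suppose in addition that $W_\beta$ has codimension $|\beta|$ at $(Y,B)$. Restrict $u$ to a smooth slice of dimension $|\beta|$ on which $h$ is finite, hence flat, with $h^{-1}(0)=\{0\}$. Put
$$
S_Y:=\{(u,v,t)\,|\,h_{\gamma,\nu}(u)=v_{\gamma,\nu}\,t^{\gamma-\nu}\text{ for all }\nu<\gamma\}.
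$$
Then $S_Y$ is finite and flat over a neighborhood of $\{t=0\}$ in $\CC^{|\beta|}\times\Delta$, and has just the point $(0,v,0)$ over $(v,0)$. By \eqref{expansion} and Lemma~\ref{glue}, each arc through that point on which $t\not\equiv0$ is a smoothing of $C$ with limit canonical system $H_{V(v)}$.
\end{claim}

\begin{theorem}\label{uninodal}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $w$. Suppose that $\mu$ is thin or that $g_X,g_Y\geq6w$. Then the following statements hold:
\begin{enumerate}[(i)]
\item A point $Q\in X-A$ is a limit of Weierstrass points of type at least $\mu$ if and only if
\begin{equation}\label{criterion}
h^0(X,\OO_X(d_iQ-\nu_aA))\geq i-a+1\quad\text{for }1\leq a\leq i\leq r.
\end{equation}
\item The node of $C$ is such a limit if and only if the Littlewood--Richardson coefficient $c^\mu_{\alpha',\beta'}$ is nonzero for some partitions $\alpha'\subseteq\alpha$ and $\beta'\subseteq\beta$.
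\end{enumerate}
\end{theorem}

\begin{proof}
We start with the ``only if'' part of (i). On the universal deformation of $(C,Q)$, the sheaf $\OO(d_iQ)$ has a twist that restricts to $\OO_Y((\nu_a-1)B)$ and $\OO_X(d_iQ-(\nu_a-1)A)$. By semicontinuity,
$$
i+1\leq h^0(\OO_Y((\nu_a-1)B))+h^0(\OO_X(d_iQ-\nu_aA)).
$$
The first summand is $a$, and \eqref{criterion} follows.

Conversely, assume \eqref{criterion}. By Theorem~\ref{main}, it is enough to find a limit canonical system of type at least $\mu$ at $Q$.

Suppose first that $g_X,g_Y\geq6w$. Replacing $\beta$ by $\beta\cap\mu$ replaces $\nu_a$ by $\max(\nu_a,d_a-g_X)$ for $a\leq r$. By Riemann--Roch, this preserves \eqref{criterion}. By Theorem~\ref{dimension}, the pointed curve $(Y,B)$ is a limit of pointed curves of type exactly $\beta\cap\mu$. As $\ol W_\mu$ is closed, we may thus assume that $\beta\subseteq\mu$. Then $W_\beta$ has codimension $|\beta|$, and every $H_{V(v)}$ is a limit canonical system.

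Choose a basis of $H^0(\OO_X(d_rQ-A))$ adapted both to the filtration by order at $Q$ and to that by order at $A$. For $1\leq i,a\leq r$, let $\mathcal F_i$ be the set of basis elements with pole of order at most $d_i$, and $\mathcal G_a$ the set of those vanishing at $A$ to order at least $\nu_a$. For all $I,J\subseteq\{1,\dots,r\}$ we have
$$
\#\Big(\bigcup_{i\in I}\mathcal F_i\cap\bigcup_{a\in J}\mathcal G_a\Big)\geq\#I+\#J-r.
$$
Indeed, if the right side is positive, apply \eqref{criterion} with $i=\max I$ and $a=\min J$. By the theorem of Ford and Fulkerson \cite{FF}, these inequalities are the condition for the two families of sets to have a common system of distinct representatives. So there are independent functions $f_1,\dots,f_r$ with $\ord_Af_a\geq\nu_a$, at least $i$ of which lie in $H^0(\OO_X(d_iQ))$, for each $i$.

For small $\epsilon\neq0$ the series $f_a+\epsilon x^{\nu_a}$ have orders exactly $\nu_a$, so they are orthogonal to some $V(v)$. The limit canonical systems form a compact set, by Subsection~\ref{limits}. Letting $\epsilon\to0$, we find one of them, $H_V$, such that all the $f_a$ are orthogonal to $V$. By \eqref{Ra}, it has type at least $\mu$.

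Suppose next that $\mu$ is a row, the genera being arbitrary. Then \eqref{criterion} gives a nonzero $f\in H^0(\OO_X(d_1Q-\nu_1A))$. The series $f+\epsilon x^{\nu_1}$ is the $\nu_1$-th power of a coordinate, and so is orthogonal to the space $V(0)$ of that coordinate. Let $\epsilon\to0$ as before.

Suppose that $\mu$ is a column. Let $\gamma$ be the largest gap at $B$, so that $\gamma+1=\nu_a=g_Y+a$ for some $a$. The sheaf $\OO_X(d_rQ-\nu_aA)$ has Euler characteristic $r-a$. Its first cohomology is therefore nonzero, trivially if $a>r$, and by \eqref{criterion} if $a\leq r$. So there is a nonzero $\eta\in H^0(\omega_X((\gamma+1)A-d_rQ))$. It has no residue, so $\eta+\epsilon\,d(x^{-\gamma})=d(\tilde x^{-\gamma})$ for a coordinate $\tilde x$. Letting $\epsilon\to0$, we find a limit canonical system containing $\eta$. This proves (i).

For (ii), the node corresponds to the stable pointed curve $X\cup\PP^1\cup Y$, with $X$ attached at $z=0$, with $Y$ attached at $z=1$, and with $Q=\infty$. Let $\nu'_1<\nu'_2<\cdots$ be the nongaps at $A$. Let $\Omega$ be the set of $r$-dimensional subspaces of $\CC[z]/\CC$ whose degrees are at most $d_1,\dots,d_r$, whose orders at $0$ are at least $\nu'_1,\dots,\nu'_r$, and whose orders at $1$ are at least $\nu_1,\dots,\nu_r$. Here the order of $f$ at $z_0$ means that of $f-f(z_0)$.

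Differentiation identifies $\Omega$ with an intersection of three Schubert varieties for osculating flags of a rational normal curve. The conditions at $0$ and $1$ have codimensions given by the partitions with parts $g_X-\alpha_a$ and $g_Y-\beta_a$, and the variety at $\infty$ has dimension given by the partition with parts $g-\mu_a$, for $1\leq a\leq r$. Such intersections are proper, by \cite{EH83}, Thm.~2.3. So $\Omega$ is empty or has dimension $\sum_{a\leq r}(\alpha_a+\beta_a-\mu_a)$, and it is nonempty exactly when the product of the Schubert classes is nonzero. Taking complementary partitions, this means that $c^\rho_{\bar\alpha,\bar\beta}\neq0$ for some $\rho\supseteq\mu$ with $r$ rows, where the bars denote truncation to $r$ rows.

Suppose the node is a limit. On the smooth fibers, take the span of $1$ and of functions with the first $r$ nongaps as pole orders. It degenerates to a crude limit linear series of degree $d_r$; see \cite{EH86}, \S2. Its aspect on $Y$ is a subseries of $|d_rB|$, so it has orders at most $d_r-\nu_r,\dots,d_r-\nu_1,d_r$ at $B$, and similarly on $X$. By the compatibility inequalities, the aspect on $\PP^1$ gives a point of $\Omega$. So some $\rho$ as above exists. Therefore the symmetric function obtained by skewing the product of Schur functions $s_{\bar\alpha}s_{\bar\beta}$ by $s_\mu$,
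$$
s_\mu^\perp(s_{\bar\alpha}s_{\bar\beta})=\sum_{\alpha',\beta'}c^\mu_{\alpha',\beta'}\,s_{\bar\alpha/\alpha'}\,s_{\bar\beta/\beta'},
$$
is nonzero. This gives the ``only if'' part.

Conversely, let $c^\mu_{\alpha',\beta'}\neq0$, and suppose that $g_X,g_Y\geq6w$. As in (i), we may assume that $\alpha=\alpha'$ and $\beta=\beta'$. Then $\alpha,\beta\subseteq\mu$ and $|\alpha|+|\beta|=w$, and $\Omega$ is finite and nonempty. Its members have exactly the prescribed orders at $0$ and $1$, for otherwise an intersection of negative expected dimension would be nonempty.

Apply the construction of Subsection~\ref{plumbing} at both nodes, with $\PP^1$ in place of $X$ and the same parameter $t$. We get a family over $S:=(S_X\times_\Delta S_Y)_{\rm red}$, which has pure dimension $w+1$. The points with $t=0$ are the pairs $(v',v)\in\CC^w$. By Lemma~\ref{glue}, the limit canonical system on $\PP^1$ at such a point has polar parts $V(v')\oplus V(v)$. By \eqref{Ra} and fact (a), it has type at least $\mu$ if and only if some member of $\Omega$ is orthogonal to $V(v')\oplus V(v)$. By fact (b), this happens for a finite, nonempty set of pairs. Now apply Lemma~\ref{regenerate}.

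Finally, let $\mu$ be thin. For any coordinates at $0$ and $1$, Subsection~\ref{plumbing} gives a limit canonical system on $\PP^1$ with polar parts $V(0)\oplus V(0)$. If $\mu$ is a row, then $w\leq\alpha_1+\beta_1$. A primitive of $z^{\nu'_1-1}(z-1)^{\nu_1-1}$ has degree $g+1-\alpha_1-\beta_1\leq d_1$, and it is orthogonal to $V(0)\oplus V(0)$ for suitable coordinates. If $\mu$ is a column, then $g+w\leq\gamma'+\gamma$, where $\gamma'$ and $\gamma$ are the largest gaps at $A$ and $B$. The differential $d(z^{-\gamma'}(z-1)^{-\gamma})$ vanishes at $\infty$ to order at least $d_r$, and it belongs to the system for suitable coordinates. In both cases Theorem~\ref{main} finishes the proof.
\end{proof}

\begin{remark}\label{recover}
For $\mu=(2)$ and $\mu=(1,1)$, respectively, \eqref{criterion} amounts to
$$
h^0(\OO_X((g-1)Q-\nu_1A))\geq1\quad\text{and}\quad
h^0(\omega_X((\gamma+1)A-(g+1)Q))\geq1,
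$$
with $\gamma$ the largest gap at $B$. We have $(\nu_1,\gamma)=(g_Y+1,g_Y)$ if $B$ is ordinary, and $(\nu_1,\gamma)=(g_Y,g_Y+1)$ if $B$ has weight $1$. By Riemann--Roch, these give the two alternatives of \cite{CEG}, Thm.~3.4. The hypotheses there force $|\alpha|+|\beta|\leq1$, so the node is not a limit. If instead both $A$ and $B$ are Weierstrass points, the node is a limit of both types.

If $X$ and $Y$ are general of genus at least $18$, Theorem~\ref{uninodal} describes the limits of \emph{all} types, for every choice of $A$ and $B$. Indeed, it covers $w\leq3$. For $w\geq4$, Theorem~\ref{dimension} shows that $\ol W_\mu$ meets each boundary divisor in codimension at least $4$, whereas $A$, $B$ and $Q$ provide only three parameters. So there are no limits of weight $4$ or more.
\end{remark}

\section{The bounds on the genera}

One would like the above theorems to hold with no hypothesis at all. We now show that this happens only for thin types. Keep the notation of Section 5.

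\begin{proposition}\label{sharp}
Let $\mu$ be a partition of $w$ that is not thin, and let $g\geq6w$.
\begin{enumerate}[(i)]
\item If $g_X=w-1$ and $g_Y$ is odd, there is a pointed curve $(C,Q)$ outside $\ol W_\mu$ for which \eqref{criterion} holds and a limit canonical system has type at least $\mu$ at $Q$.
\item If $g_Y=w$, there is a pointed curve $(C,Q)$ outside $\ol W_\mu$ for which \eqref{criterion} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{dimension}, the boundary $\ol W_\mu-W_\mu$ has dimension less than $3g-2-w$. So in each case it suffices to exhibit a family of reducible pointed curves of dimension $3g-2-w$ with the stated properties.

We have $\mu_i\leq w-i$ for $i=1,\dots,r$. If $i=1$ or $\mu_i=1$, this holds because $\mu$ is not thin. Otherwise $i+\mu_i\leq i\mu_i\leq w$.

For (i), let $X$ be hyperelliptic, with distinct Weierstrass points $A$ and $Q$, and let $B$ be an ordinary point of $Y$. This family has dimension
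$$
(2g_X-1)+(3g_Y-2)=3g-2-w.
$$
For each $j\geq1$ there is a function $f_j$ on $X$ with divisor $(g_Y+2j-1)(A-Q)$, because $g_Y$ is odd. We have $\nu_a=g_Y+a$ and $d_i\geq g_Y+2i-1$. So $f_a,\dots,f_i$ are sections of $\OO_X(d_iQ-\nu_aA)$, which gives \eqref{criterion}. All the $f_j$ are orthogonal to $V(0)$, so $H_{V(0)}$ has type at least $\mu$.

For (ii), let $B$ be a Weierstrass point of a hyperelliptic curve $Y$, and let $(X,A,Q)$ be arbitrary. This family has dimension
$$
(3g_X-1)+(2g_Y-1)=3g-2-w.
$$
Here $\beta_a=w-a\geq\mu_a$, so $\nu_a\leq d_a-g_X$, and \eqref{criterion} follows from Riemann--Roch.
\end{proof}

\begin{remark}
Consider the least integer $k(\mu)$ such that the equivalence in Theorem~\ref{main} holds whenever $g_X\geq k(\mu)$. We have shown that $k(\mu)=0$ if $\mu$ is thin, and that $w\leq k(\mu)\leq6w$ otherwise. Its exact value in the second case is left open.
\end{remark}

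\end{document}
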